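\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\textbf{Stochastic Webs, Ballistic Channels, and Sharp Transport Rates
in Superweak Chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged particles kicked periodically in crossed magnetic and electric fields
behave, at resonance, as if the kick strength $\kappa$ were $\kappa^2$. For
square symmetry and a cosine potential, this ``superweak chaos'' (SWC) was
predicted to form a stochastic web for every Hall displacement
$\eta=2\pi k/l$ with $l\neq 1,2,4,8$, and transport on the web was expected to
be algebraically slow. We prove that the outcome for small $\kappa$ is decided
by the divisibility of $l$ by $4$, and we determine the transport rates. If
$4$ does not divide $l$, a web exists for all initial Hall phases. Its area is
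at most $e^{-c/\kappa^2}$, no orbit drifts faster than $C\kappa^4$, and speeds
of order $\kappa^4$ are attained in all directions for most $\kappa$. If $4$
divides $l$, then for all but finitely many phases there is \emph{no} web.
Invariant curves confine the orbits to parallel strips, along which there is
ballistic motion with speed of order $\kappa^2/\ln(1/\kappa)$. The unbounded
orbits then fill an area of order $\kappa^{\nu}\ln(1/\kappa)$, where
$\nu=l/4-2$ for odd $l/4$ and $\nu=l/2-4$ for even $l/4$. The web is broken by
a resonant term of arbitrarily high order, and a congruence shows that this
term never vanishes.
\end{abstract}

\maketitle

\begin{center}
\textbf{I. INTRODUCTION}
\end{center}

In a weakly perturbed area-preserving map, large excursions are normally
prevented by Kolmogorov-Arnol'd-Moser (KAM) curves. A resonantly kicked
harmonic oscillator is an exception. Its averaged Hamiltonian can have an
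infinite net of separatrices, which the perturbation turns into a ``stochastic
web'' \cite{wm}. Such webs are often compared with the Arnol'd web of
higher-dimensional systems, where the drift is exponentially slow
\cite{arn,nek}. The existence of a web is usually inferred from the lowest
order of averaging. This inference is delicate, because the net is connected
only as long as its saddles have equal energies.

The kicked Hall system (KHS) of Ben-Harush and Dana \cite{bhd} describes a
charge in perpendicular magnetic and electric fields, kicked by a periodic
potential. Between two kicks the cyclotron motion turns by an angle $\gamma$,
and the Hall drift shifts the orbit center by $\eta$. For $\gamma=\pi/2$ and
the potential $-\cos x$, the cyclotron coordinates $z=(u,v)$ obey
\begin{equation}\label{map}
u_{s+1}=v_s,\qquad v_{s+1}=-u_s+\kappa\sin(\theta_s-v_s),\qquad
\theta_s=x+s\eta ,
\end{equation}
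where $\kappa>0$ is the kick strength and $x$ is the initial Hall phase. It was
shown in Ref.~\cite{bhd} that for generic rational $\eta/(2\pi)=k/l$ the first
order in $\kappa$ cancels over a full period. This is superweak chaos (SWC),
known earlier for $\eta=0$ in special cases \cite{d,prk}. From the second-order
effective Hamiltonian it was concluded that the map (\ref{map}) has a
stochastic web for all $x$ and all $l\neq1,2,4,8$. Slow diffusion was observed
numerically for some odd $l$, and its rate was conjectured to be algebraic in
$\kappa$.

Dana and Kubo \cite{dk} studied the quantized KHS and noted a weak dependence
on $x$ coming from high orders. For $\eta=0$, nonrigorous estimates of the web
width were given in Ref.~\cite{prk}. The closest rigorous result that we know
is due to J\"ager, Koropecki, and Tal \cite{jkt}. It shows that the symmetric
kicked Harper map, corresponding to $\eta=x=0$, has orbits with nonzero drift
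in all directions for every $\kappa\neq0$. It does not give the order of this
drift for small $\kappa$.

In this paper, we determine when the SWC web exists and how fast transport can
be. The prediction of Ref.~\cite{bhd} is proved when $4\nmid l$, together with
the algebraic law $\kappa^4$ for the maximal drift speed. The prediction is
shown to \emph{fail}, for all but finitely many $x$, whenever $4\mid l$. This
concerns a dense set of resonances, asymptotically one sixth of all fractions
$k/l$. The ballistic cases $l=4,8$, regarded as exceptional in
Ref.~\cite{bhd}, are thus the first members of an infinite family.

The paper is organized as follows. Section II states the results. In Sec.~III,
we compare the actions of the hyperbolic fixed points. In Sec.~IV, we derive
the upper bounds on transport and construct the ballistic channels. In Sec.~V,
we construct orbits on the web and bound their speed from below. Conclusions
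are given in Sec.~VI. Three technical estimates are proved in the Appendices.

\begin{center}
\textbf{II. THE BASIC MAP AND THE MAIN RESULTS}

\textbf{A. Basic map}
\end{center}

Let $\eta=2\pi k/l$ with $(k,l)$ coprime, and write $r=\mathrm{lcm}(4,l)=4l'$.
We assume throughout the generic SWC condition $l'>2$, i.e., $l\neq1,2,4,8$.
The basic map $F$ consists of the first $r$ steps of (\ref{map}). It preserves
area, commutes with translations by $2\pi$, has zero mean displacement, and
extends to a holomorphic automorphism of $\mathbb{C}^2$. Its expansion is
(Ref.~\cite{bhd}, Sec.~IVB)
\begin{equation}\label{F}
F(z)=z+h\,J\nabla H_0(z)+O(\kappa^3),\qquad
H_0=-\mathrm{sgn}(\mu)\cos u\cos v,\qquad
\mu=\frac{l'}{2\cos\eta},\qquad h=|\mu|\kappa^2,
\end{equation}
with $J\nabla=(\partial_v,-\partial_u)$. The level $H_0=0$ is the square grid
formed by the lines $u\in\pi/2+\pi\mathbb{Z}$ and $v\in\pi/2+\pi\mathbb{Z}$.
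The flow of $H_0$ orients its edges, and a directed path may turn either left
or right at each vertex. Modulo $2\pi$ there are four vertices and eight edges.

We fix $\eta$ and $x$ and take $\kappa<\kappa_0(\eta,x)$ sufficiently small.
The letters $c,C$ denote positive constants independent of $\kappa$, which may
change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. Let
$\mathcal{A}$ be the area, in a $2\pi\times2\pi$ cell, of the initial
conditions with unbounded orbits. The drift velocity of an orbit is
$\lim_{m\to\infty}[F^m(z)-z]/(rm)$, when this limit exists. The maximal speed
per kick is
\begin{equation}
\mathcal{V}=\sup_z\limsup_{m\to\infty}\frac{|F^m(z)-z|}{rm}.
\end{equation}

\begin{center}
\textbf{B. Ballistic case and web case}
\end{center}

The \emph{ballistic case} is defined by
\begin{equation}\label{caseB}
4\mid l\quad\text{and}\quad
\begin{cases}\cos(2l'x)\neq0,& l'\text{ odd},\\
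\sin(2l'x)\neq0,& l'\text{ even}.\end{cases}
\end{equation}
We show that in this case the following holds for all small $\kappa$.

(B1) \emph{Invariant curves divide the plane into parallel strips of bounded
width, so that there is no stochastic web. The strips are horizontal or
vertical for odd $l'$ and diagonal for even $l'$.}

(B2) \emph{One has}
\begin{equation}\label{resB}
\mathcal{V}\asymp\frac{\kappa^2}{\ln(1/\kappa)},\qquad
\mathcal{A}\asymp\kappa^{\nu}\ln(1/\kappa),\qquad
\nu=\begin{cases}l'-2,& l'\text{ odd},\\ 2l'-4,& l'\text{ even}.\end{cases}
\end{equation}
\emph{There are invariant channels, of area $\asymp\mathcal{A}$ per cell, in
which every orbit advances with speed $\asymp\mathcal{V}$.}

The \emph{web case} is defined by
\begin{equation}\label{caseW}
4\nmid l\ \text{ and $x$ arbitrary},\qquad\text{or}\qquad
8\mid l\ \text{ and }\sin(2l'x)=0 .
\end{equation}
In this case we show the following.

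(W1) \emph{For all small $\kappa$, every infinite directed path on the grid is
followed by some orbit, with the same number of iterations spent on each edge.}

(W2) \emph{For all small $\kappa$,}
\begin{equation}\label{resW}
\mathcal{A}\leq e^{-c/\kappa^2},\qquad \mathcal{V}\leq C\kappa^4 .
\end{equation}

(W3) \emph{For each $0<\delta<1/2$ there is a set of $\kappa$ values, occupying
at most a fraction $\delta$ of every interval $(0,\kappa_1)$ with
$\kappa_1\leq\kappa_0$, outside which every vector of length at most}
\begin{equation}\label{low}
c\,\kappa^4/\ln(1/\delta)
\end{equation}
\emph{is the drift velocity of some orbit. Here $c$ and $\kappa_0$ do not
depend on $\delta$.}

The two cases cover all parameters with $l'>2$, except for the $l$ phases with
$\cos(2l'x)=0$ when $l\equiv4\pmod 8$.

\begin{center}
\textbf{III. ACTIONS OF THE HYPERBOLIC FIXED POINTS}

\textbf{A. Symmetries}
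\end{center}

By Eq.~(\ref{F}), $F$ has exactly one fixed point near each vertex, and this
point is hyperbolic. From Eq.~(\ref{map}),
\begin{equation}\label{S}
F^*(u\,dv)-u\,dv=dS,\qquad
S=\sum_{s=0}^{r-1}\left[v_sv_{s+1}-\kappa\cos(\theta_s-v_s)\right].
\end{equation}
The fixed points of $F$ are the critical points of this sum on $r$-periodic
sequences, and the critical value is the \emph{action}. Differences of actions
measure fluxes \cite{mmp}. As in separatrix reconnection for nontwist maps
\cite{hh}, the topology will be decided by comparing the saddles.

The quadratic part of (\ref{S}) is unchanged when we add to $v_s$ an
\emph{antiperiodic} sequence, i.e., one that changes sign under $s\to s+2$. In
particular, fixed points that differ by a translation in $2\pi\mathbb{Z}^2$
have the same action. Let $\sigma_s$ be the antiperiodic sequence with
$\sigma_0=\sigma_1=1$. The sequences $(\pi/2)\sigma_{s+j}$, $j=0,1,2,3$,
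correspond to the four corners of the central grid square, in cyclic order.
Denote the actions of the nearby fixed points by $A_j(x)$, and put $A=A_0$.
With $v_s=(\pi/2)\sigma_s+\xi_s$, the sum (\ref{S}) becomes
\begin{equation}\label{W}
W=\sum_{s=0}^{r-1}\left[\xi_s\xi_{s+1}
+\sigma_s\left(wq^se^{-i\xi_s}+\bar wq^{-s}e^{i\xi_s}\right)\right],\qquad
w=\tfrac{i}{2}\kappa e^{ix},\quad q=e^{i\eta}.
\end{equation}

We use three symmetries. The sum (\ref{S}) is invariant under $v_s\to v_{s+j}$,
$x\to x+j\eta$. The sum (\ref{W}) is invariant under
\begin{equation}\label{shift}
\xi_s\to\xi_{s+2},\qquad w\to\rho w,\qquad \bar w\to\rho^{-1}\bar w,
\qquad \rho=-q^2 .
\end{equation}
Finally, (\ref{S}) is invariant under $v_s\to-v_{-s}$, $x\to-x$. These give,
respectively,
\begin{equation}\label{sym}
A_j(x)=A(x-j\eta),\qquad A(x+2\eta+\pi)=A(x),\qquad A_3(-x)=A_0(x).
\end{equation}

It follows that \emph{in the web case the four actions are exactly equal}. To
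see this, note that they are equal for all $x$ if $q$ is a power of $\rho$. For
odd $l$, one has $\rho^l=-1$, so that $q^2$, and hence $q$, is a power of
$\rho$. For $l=2m$ with $m$ odd, $\rho=q^{m+2}$ and $m+2$ is coprime to $l$,
with the same conclusion. For $8\mid l$, $\rho=(q^2)^{l'+1}$ has order $2l'$,
so that $A$ has period $\pi/l'$. Since $2\eta=k\pi/l'$, we get $A_2=A_0$ and
$A_3=A_1$. If also $\sin(2l'x)=0$, then $-x\equiv x$ modulo $\pi/l'$, and the
last relation in (\ref{sym}) gives $A_3=A_0$.

\begin{center}
\textbf{B. Leading resonant term for $4\mid l$}
\end{center}

Now let $l=4l'$. Then $q$ has order $4l'$ and $\iota=q^{l'}=\pm i$. We show
here and in Sec.~IIIC that
\begin{equation}\label{Aj}
A_j=\bar A(\kappa)+
\begin{cases}
\Lambda\kappa^{l'}\cos(l'x+\psi-jk\pi/2)+O(\kappa^{l'+1}),& l'\text{ odd},\\[2pt]
(-1)^j\Lambda\kappa^{2l'-2}\sin(2l'x)+O(\kappa^{2l'}),& l'\text{ even},
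\end{cases}
\end{equation}
where $\bar A$ is independent of $j$ and $x$, $\psi$ is an odd multiple of
$\pi/4$, and $\Lambda\neq0$.

The kernel of the quadratic form in (\ref{W}) consists of the antiperiodic
sequences. These are $\sigma_sy_0$ for even $s$ and $\sigma_sy_1$ for odd $s$.
Write $\xi$ as such a sequence plus a sequence $\zeta$ orthogonal to the
kernel. By the implicit function theorem, the stationarity equations for
$\zeta$ have a unique small solution, analytic in $y=(y_0,y_1)$ and in
$w,\bar w$, regarded as independent variables. Inserting it in $W$, we obtain a
convergent series
\begin{equation}
R=\sum_{j,j'\geq0}R_{jj'}(y)\,w^j\bar w^{j'},\qquad R_{00}=0,
\end{equation}
whose critical value near $y=0$ is $A$. The symmetry (\ref{shift}) gives
$R_{jj'}(y)=\rho^{j-j'}R_{jj'}(-y)$. Thus $R_{jj}$ is even. Since $\rho^2$ has
order $l'$, $R_{jj'}$ vanishes unless $l'$ divides $j-j'$. Therefore,
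\begin{equation}\label{R}
R=R^{(0)}(y,\kappa)+2\,\Re\left[w^{l'}G(y)\right]+O(\kappa^{l'+2}),
\qquad G=R_{l'0},
\end{equation}
where $R^{(0)}$ is even in $y$ and independent of $x$.

Let $\bar v_s$ denote the sequence $v_s$ at $\zeta=0$. Direct substitution
shows that, to first order,
\begin{equation}\label{zeta1}
\zeta_s=\kappa\sin\theta_s\,\sin(\bar v_{s+1}+\eta)/\sin(2\eta).
\end{equation}
The second-order action is
$-(\kappa/2)\sum_s\zeta_s\sin(\theta_s-\bar v_s)
=-\mu\kappa^2\cos\bar v_0\cos\bar v_1$. Hence
$R^{(0)}=-\mu\kappa^2\sin y_0\sin y_1+O(\kappa^4)$, in agreement with
Eq.~(\ref{F}). The critical point of $R$ is then at $y=O(\kappa^{l'-2})$, and
its displacement changes the critical value by $O(\kappa^{2l'-2})$. For odd
$l'\geq3$ we get
\begin{equation}\label{Aodd}
A=R^{(0)}(0,\kappa)+2\,\Re\left[w^{l'}G(0)\right]+O(\kappa^{l'+1}).
\end{equation}
For even $l'\geq4$ one has $\rho^{l'}=-1$, so that all the terms with
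$|j-j'|=l'$ are odd in $y$. The remaining $x$-dependent terms are
$O(\kappa^{2l'})$. The critical value of $-\mu\kappa^2y_0y_1+L_0y_0+L_1y_1$
then gives
\begin{equation}\label{Aeven}
A=R^{(0)}(0,\kappa)+\frac{L_0L_1}{\mu\kappa^2}+O(\kappa^{2l'}),\qquad
L_m=2\,\Re\left[w^{l'}\partial_{y_m}G(0)\right].
\end{equation}

To compute $G$ and its gradient at $y=0$, we set $\bar w=0$, as is done in
defining the semistandard map \cite{gp}. For $g_s=-i\xi_s$, the stationarity
equations are $g_{s+1}+g_{s-1}=t_se^{g_s}$ with $t_s=\sigma_sq^sw$. Put
$n=l'-1$. Through order $w^n$, these equations are solved by $g_s=a(t_s)$ for
even $s$ and $g_s=b(t_s)$ for odd $s$. Here $a(t)=\sum_{j=1}^na_jt^j$ and
$b(t)=\sum_{j=1}^nb_jt^j$ satisfy, through order $t^n$,
\[
b(qt)+b(-t/q)=te^{a(t)},\qquad a(-qt)+a(t/q)=te^{b(t)} .
\]
Writing $[t^j]$ for the coefficient of $t^j$, this means
\begin{equation}\label{rec}
d_jb_j=[t^{j-1}]e^{a},\qquad (-1)^jd_ja_j=[t^{j-1}]e^{b},\qquad
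d_j=q^j+(-q)^{-j}=q^j(1+\rho^{-j}).
\end{equation}
For $1\leq j\leq n$ we have $d_j\neq0$. Moreover, the $j$th-order term of $g_s$
is $q^{js}$ times a $4$-periodic sequence, so it is orthogonal to the kernel.
Thus $ig_s$ is the expansion of $\zeta_s$ at $y=0$, $\bar w=0$. Since
$\bar d_j=(-1)^jd_j$, induction gives $b_j=\bar a_j$. Define
\begin{equation}
\alpha=n!\,[t^n]e^{a},\qquad\text{so that}\qquad \bar\alpha=n!\,[t^n]e^{b}.
\end{equation}

Because $\zeta$ is stationary, $R$ can be differentiated at fixed $\zeta$:
\[
w\,\partial_wR=\sum_st_se^{g_s},\qquad
\partial_{y_m}R=-i\sum_{s\equiv m\ (\mathrm{mod}\ 2)}\sigma_st_se^{g_s}.
\]
We take the coefficient of $w^{l'}$, using
$t_s^{l'}=\sigma_s^{l'}\iota^sw^{l'}$. The sequence $\sigma_s\iota^s$ equals
$1$ for even $s$ and $\iota$ for odd $s$. The result is
\begin{align}
G(0)&=\frac{2}{n!}(\alpha+\iota\bar\alpha)&&(l'\text{ odd}),\label{Godd}\\
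\nabla G(0)&=-\frac{2il'}{n!}(\alpha,\ \iota\bar\alpha)&&(l'\text{ even}).
\label{Geven}
\end{align}
The number $\alpha+\iota\bar\alpha$ is a real multiple of $1+\iota$, and the
product of the two components in (\ref{Geven}) is a nonzero imaginary multiple
of $|\alpha|^2$. Inserting this in Eqs.~(\ref{Aodd}) and (\ref{Aeven}) and
using $A_j(x)=A(x-j\eta)$, we obtain Eq.~(\ref{Aj}). The constant $\Lambda$ is
nonzero provided that
\begin{equation}\label{nz}
\alpha+\iota\bar\alpha\neq0\quad(l'\text{ odd}),\qquad
\alpha\neq0\quad(l'\text{ even}).
\end{equation}

As an example, take $\eta=\pi/6$ ($l=12$). Then $d_1=i$, $d_2=1$,
$\alpha=-1-2i$, and
\begin{equation}
A=\bar A-\tfrac34\kappa^3(\cos3x+\sin3x)+O(\kappa^4).
\end{equation}
This can be checked independently. At the vertex, Eq.~(\ref{zeta1}) reads
$\zeta_s=\kappa\sigma_{s+1}\sin\theta_s$. The third-order action is therefore
$(\kappa^3/2)\sum_s\sigma_s\sin^3\theta_s$, which has the same value.

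\begin{center}
\textbf{C. The resonant term never vanishes}
\end{center}

The quantity $\alpha$ is a sum of many complex terms with no common phase. We
prove (\ref{nz}) for all $l'>2$ and all $k$ by working modulo a prime. Let $p$
be a prime factor of $n=l'-1$, with $p=2$ if $l'$ is odd. Fix an extension of
the $p$-adic valuation to the field $\mathbb{Q}(q)$. We call a number
\emph{integral} if its valuation is nonnegative and a \emph{unit} if its
valuation is zero.

First, all the $d_j$, $1\leq j\leq n$, are units. Indeed, for a root of unity
$\omega\neq1$, the number $1-\omega$ is a unit unless the order of $\omega$ is
a power of $p$ \cite{wash}. In our case $\omega=-\rho^{-j}$. For even $l'$, its
order divides $4l'$, which is coprime to $p$. For odd $l'$, $\rho$ has order
$l'$, so the order of $\omega$ has an odd factor larger than $1$.

Next, we use the exponential formula
\begin{equation}\label{exp}
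m!\,[t^m]e^{a}=\sum_{\mathcal{P}}\ \prod_{B\in\mathcal{P}}|B|!\,a_{|B|},
\end{equation}
where $\mathcal{P}$ runs over the partitions of $\{1,\dots,m\}$ into blocks
$B$. By Eq.~(\ref{rec}), $j!\,a_j=\pm(j/d_j)\,(j-1)!\,[t^{j-1}]e^b$, and
similarly with $a$ and $b$ exchanged. By induction, all $j!\,a_j$ and $j!\,b_j$
are integral, and they are divisible by $p$ whenever $p\mid j$.

We now apply the orbit-counting argument familiar from congruences for Bell
numbers. Split $\{1,\dots,n\}$ into $n/p$ sets of $p$ elements, and let
$(\mathbb{Z}/p)^{n/p}$ rotate these sets independently. The terms of
(\ref{exp}) with $m=n$ are constant on each orbit of partitions. Only invariant
partitions can therefore contribute modulo $p$. Consider one of the sets in
such a partition. If a block meets both the set and its complement, the block
is fixed by the rotation and so contains the whole set. Otherwise the set is a
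union of blocks and, since $p$ is prime, it is either one block or $p$
singletons. Hence every block with more than one element has size divisible by
$p$, and its factor in (\ref{exp}) vanishes modulo $p$. Only the partition into
singletons remains:
\begin{equation}\label{cong}
\alpha\equiv a_1^n=(-d_1)^{-n},\qquad \bar\alpha\equiv b_1^n=d_1^{-n}
\pmod p .
\end{equation}
In particular, $\alpha$ is a unit and is not zero. For odd $l'$ we get
$\alpha+\iota\bar\alpha\equiv(1+\iota)d_1^{-n}\pmod2$. This is not zero modulo
$2$, because $(1+\iota)^2=2\iota$ shows that $1+\iota$ has half the valuation
of $2$. This proves (\ref{nz}) and completes the proof of Eq.~(\ref{Aj}).

\begin{center}
\textbf{IV. INVARIANT CURVES AND BALLISTIC CHANNELS}

\textbf{A. Effective Hamiltonian to exponential accuracy}
\end{center}

We use Neishtadt's theorem \cite{nei} in the form proved for individual maps by
Gelfreich and Vieiro (Ref.~\cite{gv}, Sec.~5). Let an analytic symplectic map
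be $\epsilon$-close to the identity on a complex neighborhood, of fixed width,
of a complex domain. Then on this domain it is $O(e^{-c/\epsilon})$-close to
the time-one map of an analytic Hamiltonian vector field, which equals the
displacement of the map up to $O(\epsilon^2)$.

We apply this to $F$ on a complex strip, with $\epsilon\asymp h$. The
construction of Ref.~\cite{gv} gives a periodic vector field. Its mean equals
the mean displacement of its time-one map, so it is exponentially small and can
be subtracted. There is thus a $2\pi$-periodic Hamiltonian $H$, with flow
$\Phi^t$, such that
\begin{equation}\label{interp}
F=\Phi^h+O(e^{-c/h}),\qquad H=H_0+O(\kappa),
\end{equation}
together with any fixed number of derivatives.

The four saddles of $H$ are exponentially close to the fixed points of $F$. The
analog of $S$ for $\Phi^h$ is $\int_0^h(u\dot v+H)\,dt$, which equals $hH$ at a
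saddle. The saddle energies are therefore $A_j/h$, up to a common constant and
exponentially small errors. Arrange them in increasing order,
$\varepsilon_1\leq\varepsilon_2\leq\varepsilon_3\leq\varepsilon_4$. By
Sec.~IIIA, $\varepsilon_4-\varepsilon_1=O(e^{-c/h})$ in the web case. In the
ballistic case, Eq.~(\ref{Aj}) gives
\begin{equation}\label{gap}
\varepsilon_4-\varepsilon_1\asymp\varepsilon_3-\varepsilon_2\asymp\kappa^\nu .
\end{equation}
Indeed, for odd $l'$ the four cosines in (\ref{Aj}) are $\pm\cos\phi$ and
$\pm\sin\phi$ with $\phi=l'x+\psi$. They are all nonzero exactly when
$\cos(2l'x)\neq0$. The two highest saddles are then adjacent corners of a grid
square. For even $l'$ they are opposite corners.

Consider a regular contour $H=\varepsilon$ with small $|\varepsilon|$. It runs
along horizontal and vertical edges in turn, so it passes all four saddles. By
the Morse lemma, the passage of saddle $j$ takes a time
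$\asymp\ln(1/|\varepsilon-\varepsilon_j|)$, uniformly in $\kappa$. The period
of the contour on the torus is thus
\begin{equation}\label{T}
T(\varepsilon)\asymp\ln\frac{1}{\min_j|\varepsilon-\varepsilon_j|}.
\end{equation}
For $\varepsilon>\varepsilon_4$ or $\varepsilon<\varepsilon_1$, each contour is
a loop inside one grid square.

For $\varepsilon_2<\varepsilon<\varepsilon_3$ the topology is different. One of
the sets $H>\varepsilon$ and $H<\varepsilon$ consists of the two squares
centered at $(0,0)$ and $(\pi,\pi)$, joined through exactly two of their four
corners. This set is an annulus. The corner $(\pm\pi/2,\pm\pi/2)$ leads from
$(0,0)$ to $(\pm\pi,\pm\pi)$, so the annulus winds around the torus by the
difference of two such vectors. The level set therefore consists of two
noncontractible curves. They are horizontal or vertical if the two corners are
adjacent, and diagonal if they are opposite.

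The following persistence statement is proved in Appendix A. There are constants
$c_1>0$ and $K>1$ with this property.

(K) \emph{Let an energy interval of length $2\beta$, with
$e^{-c_1/h}\leq\beta\leq C\kappa$, have a saddle energy as one end point and
none in its interior. Then each family of contours over this interval is
accompanied by an invariant curve of $F$, which is a graph over one of the
contours. On this curve the distance of $H$ from the end point lies between
$\beta^K/2$ and $3\beta/2$.}

\begin{center}
\textbf{B. Upper bounds on transport}
\end{center}

Let $\Delta=\max(\varepsilon_4-\varepsilon_1,\,e^{-c_1/h})$. Apply (K) with
$\beta=\Delta$ above $\varepsilon_4$ and below $\varepsilon_1$. Every grid
square then contains a closed invariant curve, and all unbounded orbits remain
in the layer
\begin{equation}\label{layer}
\varepsilon_1-2\Delta\leq H\leq\varepsilon_4+2\Delta .
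\end{equation}
By Eq.~(\ref{T}), the area of this layer is at most $C\Delta\ln(1/\Delta)$.

A trajectory of $H$ in the layer needs a time of at least $t_*=c\ln(1/\Delta)$
to pass any saddle. It therefore moves only a bounded distance in time $t_*$.
By Gronwall's inequality, the orbit of $F$ with the same initial point deviates
from it by at most $h^{-1}e^{Ct_*}e^{-c/h}$ during $t_*/h$ iterations. This is
less than $1$ if $c_1$ is chosen small enough. Consequently,
\begin{equation}\label{upper}
\mathcal{A}\leq C\Delta\ln(1/\Delta),\qquad
\mathcal{V}\leq\frac{Ch}{\ln(1/\Delta)} .
\end{equation}
In the web case $\Delta=e^{-c_1/h}$ for small $c_1$, and (\ref{upper}) gives
(W2). In the ballistic case $\Delta\asymp\kappa^\nu$, and (\ref{upper}) gives
the upper bounds in Eq.~(\ref{resB}).

\begin{center}
\textbf{C. Ballistic channels}
\end{center}

In the ballistic case, apply (K) with $\beta=(\varepsilon_3-\varepsilon_2)/8$,
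once above $\varepsilon_2$ and once below $\varepsilon_3$. Each of the two
families of noncontractible contours yields two invariant curves. In the plane
these are periodic curves in the direction found in Sec.~IVA, and orbits cannot
cross them. This proves (B1).

The channel between the two curves of one family is invariant. It contains all
the contours of this family in the middle half of
$(\varepsilon_2,\varepsilon_3)$. By Eqs.~(\ref{gap}) and (\ref{T}), its area is
$\asymp\kappa^\nu\ln(1/\kappa)$, and $T\asymp\ln(1/\kappa)$ throughout it. Let
$\varphi$ be the flow time along a contour divided by $T$. By
Eq.~(\ref{interp}) and the bounds of Appendix A, each iteration of $F$
increases $\varphi$ by $h/T$, up to an exponentially small error. An increase
of $\varphi$ by $1$ is a displacement by a nonzero lattice vector. Every orbit
in the channel thus advances with speed $\asymp\kappa^2/\ln(1/\kappa)$. This
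completes the proof of (B2).

\begin{center}
\textbf{V. TRANSPORT ON THE STOCHASTIC WEB}

\textbf{A. Crossing of the separatrices}
\end{center}

We now assume the web case (\ref{caseW}). By a translation and a rotation, any
edge can be brought to the segment $u=-\pi/2$, $|v|<\pi/2$, with
$J\nabla H_0=(\cos u\sin v,-\sin u\cos v)$. Such a change of coordinates does
not affect differences of actions. The edge is directed upward, from a fixed
point $P$ to a fixed point $Q$.

As shown in Appendix B, the unstable manifold of $P$ and the stable manifold of
$Q$ cross a fixed window $|v|\leq v_*$ as graphs $u=U_{\rm u}(v)$ and
$u=U_{\rm s}(v)$. These functions are analytic and equal $-\pi/2+O(\kappa)$,
and their derivatives are bounded uniformly in $\kappa$. Define
\begin{equation}
D(v)=U_{\rm u}(v)-U_{\rm s}(v),\qquad \Theta=\max_{|v|\leq v_*/2}|D(v)| .
\end{equation}
Ushiki's theorem \cite{ush} states that a real-analytic diffeomorphism of the
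plane which extends to a holomorphic automorphism of $\mathbb{C}^2$ has no
saddle connection. That is, no unstable branch of a hyperbolic fixed point
coincides with a stable branch of the same or another such point. (The complex
extension is also exploited in Ref.~\cite{jkt}.) Hence $\Theta>0$ for every
small $\kappa>0$.

We show that \emph{$D$ takes both a value $\geq c\Theta^2$ and a value
$\leq-c\Theta^2$ in the window}. The tool is a flux identity; see
Ref.~\cite{mmp} and, for a similar use with near-identity maps,
Ref.~\cite{gul}. Choose $v_1$ with $|v_1|\leq v_*/2$ and $|D(v_1)|=\Theta$. Let
$\ell$ be the horizontal segment from the unstable graph to the stable graph at
height $v_1$. Let $v_2$ be the height of the image of its initial point, so
that $v_2-v_1\asymp h$. Integrate Eq.~(\ref{S}) along the path that goes from
$P$ along the unstable manifold, then along $\ell$, and then along the stable
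manifold to $Q$. Since $S(P)=S(Q)$, we obtain
\begin{equation}\label{flux}
\int_{v_1}^{v_2}D(v)\,dv=-\int_{F(\ell)}[u-U_{\rm s}(v)]\,dv=O(h\Theta^2).
\end{equation}
The last estimate holds because $|u-U_{\rm s}|\leq C\Theta$ on $F(\ell)$, while
the total variation of $v$ on $F(\ell)$ is at most $Ch\Theta$.

Suppose, for definiteness, that $D(v_1)>0$. Since $D'$ is bounded, the positive
part of $D$ contributes at least $c\Theta\min(\Theta,h)$ to the left side of
(\ref{flux}). This is much larger than $h\Theta^2$, as both $h$ and $\Theta$
tend to zero with $\kappa$. The negative part must therefore contribute a
comparable amount. Dividing by $v_2-v_1$, we find
$\min D\leq-c\Theta\min(\Theta/h,1)\leq-c\Theta^2$, as claimed.

\begin{center}
\textbf{B. Orbits following a prescribed path}
\end{center}

Let $\Theta_1$ be the smallest of the numbers $c\Theta^2$ for the eight edges.
A \emph{test curve} of an edge is a continuous path that crosses its window
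from $v=-v_*$ to $v=v_*$ within the band $|u-U_{\rm u}(v)|\leq\Theta_1/2$. We
show that there is an integer
\begin{equation}\label{N}
N\leq Ch^{-1}\ln(1/\Theta_1)
\end{equation}
such that \emph{the image under $F^N$ of any test curve contains test curves of
both edges leaving $Q$}. The intersections of the manifolds are not assumed to
be transversal.

In a box of fixed size around $Q$ there are coordinates $(X,Y)$, with uniformly
bounded distortion, whose axes are the local unstable and stable manifolds
(Appendix B). In this box each iteration multiplies $X$ by a factor of at least
$1+h/2$, and $Y$ by a positive factor of at most $1-h/2$. Also, any $O(1/h)$
iterations of $F$ change distances by at most a constant factor, because the
Jacobian matrix of $F$ differs from the identity by $O(h)$.

By Sec.~VA, a test curve contains two arcs that start on the stable graph and
end at horizontal distance $\Theta_1/2$ from it, one on each side. After
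$N_1\asymp1/h$ iterations these arcs lie in the box. They now run from $X=0$ to
$X\geq c\Theta_1$ and to $X\leq-c\Theta_1$, respectively. Take
$N_2=\lceil C_2h^{-1}\ln(1/\Theta_1)\rceil$ further iterations, with $C_2$ a
large constant, and keep the initial part of each arc that stays in the box.
This part stretches from $X=0$ to the boundary of the box, and on it
$|Y|\leq C\Theta_1^{C_2/2}$. Finally, $N_3\asymp1/h$ iterations carry the two
halves of the $X$ axis across the windows of the two outgoing edges. The arcs
follow them within a distance $C\Theta_1^{C_2/2}\ll\Theta_1$, so they contain
test curves. The claim holds with $N=N_1+N_2+N_3$.

Given a directed path, repeated use of the claim produces nested compact arcs
in the first test curve. The orbit of a point in their intersection stays near
the path and advances by one edge every $N$ iterations. This proves (W1). Two
successive edges displace the orbit by $(\pm\pi,\pm\pi)$, and both signs can be
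chosen freely. By choosing the frequencies of the signs, we realize as a drift
velocity every vector in the square
\begin{equation}\label{square}
\frac{\pi}{2rN}\,[-1,1]^2 .
\end{equation}

\begin{center}
\textbf{C. Lower bound on the speed}
\end{center}

By Eq.~(\ref{N}), an algebraic speed requires a lower bound on the
exponentially small quantity $\Theta$. For standard-like maps, such bounds come
from asymptotic formulas based on an inner equation \cite{gel,bgm}. We need
only $\ln\Theta$ up to a constant factor, and this can be obtained from
analyticity in $\kappa$.

Fix an edge. By Sec.~VA, there is an integer $j\geq0$ such that
$D_j(\kappa)=\partial_v^jD|_{v=0}$ does not vanish identically in $\kappa$. In
Appendix B we show that $\kappa^jD_j(\kappa)$ is holomorphic and bounded in the
connected domain
\begin{equation}\label{dom}
|\arg\kappa|<\pi/4,\qquad |\kappa|<c_*\cos^{10}(2\arg\kappa).
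\end{equation}
In the variable $1/h$ this is nearly a half-plane, where a bounded function
cannot decay faster than exponentially without vanishing. The precise
consequence, derived in Appendix C, is that
\begin{equation}\label{Dj}
\ln|D_j(\kappa)|\geq-C\kappa^{-2}\ln(1/\delta)
\end{equation}
outside a set occupying at most a fraction $\delta/8$ of each interval
$(0,\kappa_1)$.

For real $\kappa$, approximating $D_j$ by a $j$th finite difference with a
small step $\epsilon$ gives $|D_j|\leq2^j\Theta\epsilon^{-j}+C\epsilon$. With
$\epsilon=\Theta^{1/(j+1)}$, we get $\Theta\geq c|D_j|^{j+1}$. Remove the
exceptional sets of all eight edges. For the remaining $\kappa$,
$\ln(1/\Theta_1)\leq C\kappa^{-2}\ln(1/\delta)$, so that
$N\leq C\kappa^{-4}\ln(1/\delta)$. The square (\ref{square}) then contains the
disk of radius (\ref{low}). This proves (W3).

\begin{center}
\textbf{VI. SUMMARY AND CONCLUSIONS}
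\end{center}

For the square KHS with a cosine potential, all resonances with $l'>2$ have the
same second-order effective Hamiltonian up to a factor, but they have two
different kinds of global dynamics. When $4\nmid l$, exact symmetries equalize
the actions of the saddles, and a stochastic web exists for every Hall phase.
Its area is exponentially small in $1/\kappa^2$, and the maximal speed on it is
of order $\kappa^4$ for most $\kappa$. One factor $\kappa^2$ comes from the
slow flow. The other comes from the long stays near the saddles. In this sense,
transport on the SWC web is algebraic, as conjectured in Ref.~\cite{bhd} and in
contrast with Arnol'd diffusion.

When $4\mid l$, the actions are split at order $\kappa^{l/4}$ or
$\kappa^{l/2-2}$, and for generic phases the web gives way to ballistic
channels. The maximal speed is then larger than in the web case by a factor of
at least $c/[\kappa^2\ln(1/\kappa)]$. The critical phases and channel
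directions in Sec.~IIB extend those found in Ref.~\cite{bhd} for $l=4,8$. The
first new case is $l=12$, where the channels occupy an area of order
$\kappa\ln(1/\kappa)$ and should be easy to observe.

Some questions remain open. The quantity $\mathcal{V}$ refers to the fastest
orbits, and we have not determined the diffusion coefficient of a typical
ensemble on the web. For the exceptional values of $\kappa$ in (W3), we know
that $\mathcal{V}>0$ but not that it is of order $\kappa^4$. The critical
phases for $l\equiv4\pmod8$, other potentials, and the triangular and hexagonal
symmetries have not been treated. The congruence (\ref{cong}) relies on the
potential having a single harmonic, so a general potential will require a
further argument.

\begin{center}
\textbf{APPENDIX A}
\end{center}

We prove statement (K). Let the interval be
$(\varepsilon_j,\varepsilon_j+2\beta)$; the other orientation is treated in the
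same way. By Eq.~(\ref{T}), $T(\varepsilon_j+\beta)\leq C\ln(1/\beta)$ and
$T(\varepsilon_j+\beta^K)\geq cK\ln(1/\beta)$. Fix $K$ with $cK\geq C+1$. The
mean value theorem gives an energy $\varepsilon$ between these two values with
$|T'(\varepsilon)|\geq1$.

On the contours whose energies are at least $\beta^K/2$ away from all saddle
energies, use the coordinates $(\varphi,H)$. Here $\varphi$ is the flow time
from a fixed transversal at the middle of an edge, divided by $T$. All the
times involved are $O(\ln(1/\beta))$. By Gronwall's inequality for the
variational equations, the derivatives of $T$ and of this chart, up to any
fixed order, are bounded by a fixed power of $1/\beta$. The same holds for the
inverse chart, since the Jacobian is $\pm T$.

Put $H=\varepsilon+\beta^{K_1}I$, $|I|\leq1$, with $K_1>K$ a large constant. In
the variables $(\varphi,I)$, the map $\Phi^h$ preserves $I$ and adds
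$h/T(\varepsilon+\beta^{K_1}I)$ to $\varphi$. By Eq.~(\ref{interp}), $F$ takes
the form
\begin{equation}\label{twist}
\varphi'=\varphi+\frac{h}{T(\varepsilon)}+\tau(I+f_1),\qquad I'=I+\tau f_2,
\qquad \tau=-h\beta^{K_1}\frac{T'(\varepsilon)}{T(\varepsilon)^2}.
\end{equation}
For any fixed $m$, the $C^m$ norms of $f_1$ and $f_2$ are at most
$\beta+h^{-1}\beta^{-K_2}e^{-c/h}$, with suitable constants $K_1$ and $K_2$.
This tends to zero with $\kappa$ if $c_1K_2<c$.

Moser's small-twist theorem \cite{mos} concerns maps of the form (\ref{twist})
with $0<|\tau|\leq1$ for which every closed graph over $\varphi$ meets its
image. For sufficiently large $m$, it gives an invariant graph provided the
$C^m$ norms of $f_1,f_2$ are below a constant, which is independent of $\tau$
and of the constant rotation. The intersection property holds here because $F$
preserves area and has zero flux. This proves (K).

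\begin{center}
\textbf{APPENDIX B}
\end{center}

We construct the invariant manifolds for complex $\kappa$ with
$|\arg\kappa|<\pi/4$. Let $h=|\mu|\kappa^2$ and $\chi=\cos(\arg h)$. The
unperturbed motion on the edge is $\Gamma(t)=(-\pi/2,\mathrm{gd}\,t)$, where
$\mathrm{gd}\,t=\int_0^t\mathrm{sech}\,t'\,dt'$. On the line
$t\in h\mathbb{R}$,
\begin{equation}\label{cosh}
c\chi\,e^{|\Re t|}\leq|\cosh t|\leq e^{|\Re t|}.
\end{equation}
Indeed, $|\cosh t|^2=\sinh^2(\Re t)+\cos^2(\Im t)$, and either $|t|\leq1$ or
$|\Re t|\geq\chi$.

Since $e^{\pm i\,\mathrm{gd}\,t}=\mathrm{sech}\,t\pm i\tanh t$, the sines and
cosines of $u$ and $v$ are $O(1/\chi)$ within unit distance of
$\Gamma(h\mathbb{R})$. Kicks of strength up to $c\chi$ are therefore small in
this region. Cauchy's estimates then bound the remainder in Eq.~(\ref{F}), and
its derivatives in $z$, by $C|\kappa/\chi|^3$ in a slightly smaller region.

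We look for a forward orbit $z_m=\Gamma(mh)+(X_m,Y_m)$, $m\geq0$, with $Y_0=v$.
The linearized flow along $\Gamma$ is $\dot X=X\tanh t$, $\dot Y=-Y\tanh t$.
With $\lambda_m=\cosh(mh)$, the orbit equations can thus be written as
\begin{equation}
X_{m+1}=\frac{\lambda_{m+1}}{\lambda_m}X_m+\mathcal{R}_m,\qquad
Y_{m+1}=\frac{\lambda_m}{\lambda_{m+1}}Y_m+\mathcal{R}'_m .
\end{equation}
For $|X_m|,|Y_m|\leq\varrho\ll1$, the remainders are bounded by
$C|h|\chi^{-3}(|\kappa|+\varrho^2)$. Their Lipschitz constants are bounded by
$C|h|\chi^{-3}(|\kappa|+\varrho)$. Bounded solutions satisfy
\begin{equation}\label{fp}
X_m=-\sum_{m'\geq m}\frac{\lambda_m}{\lambda_{m'+1}}\mathcal{R}_{m'},\qquad
Y_m=\frac{v}{\lambda_m}
+\sum_{0\leq m'<m}\frac{\lambda_{m'+1}}{\lambda_m}\mathcal{R}'_{m'} .
\end{equation}
By (\ref{cosh}), both sums define operators of norm at most
$C|h|^{-1}\chi^{-2}$ on bounded sequences, and $|v/\lambda_m|\leq C|v|/\chi$.
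Choose $\varrho=c\chi^5$ and $|\kappa|,|v|<c_*\chi^{10}$, with $c$ and then
$c_*$ small. The right side of (\ref{fp}) is then a contraction that maps the
ball of radius $\varrho$ into the ball of radius $\varrho/2$. Its iterates are
holomorphic in $(\kappa,v)$ and converge locally uniformly. Hence
$U_{\rm s}(v)=-\pi/2+X_0$ is holomorphic and bounded for these $(\kappa,v)$.
The same argument for $F^{-1}$ and $m\leq0$ gives $U_{\rm u}$. In the domain
(\ref{dom}), Cauchy's estimate on the disk $|v|\leq|\kappa|$ now gives
$|D_j|\leq C|\kappa|^{-j}$.

For real $\kappa$ we have $\chi=1$. We take $v_*=c_*/2$, and Cauchy's estimates
bound the derivatives of $U_{\rm s}$ and $U_{\rm u}$ in the window. The $u$
component of $J\nabla H_0$ vanishes on $u=-\pi/2$, so that
$|\mathcal{R}_m|\leq Ch(\kappa+\varrho|X_m|)$. Equation (\ref{fp}) then gives
$X_m=O(\kappa)$.

The same contraction, with a vertex as the reference orbit, gives the local
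stable and unstable manifolds as analytic graphs of fixed size with uniformly
bounded derivatives; see also Ref.~\cite{fs}. Take them as the coordinate axes.
Then $F$ has the form $(X,Y)\mapsto(X+hf_+,\,Y-hf_-)$, with $f_\pm$ uniformly
bounded in $C^2$. Invariance of the axes makes $f_+$ divisible by $X$ and $f_-$
divisible by $Y$, and both quotients equal $1+O(\kappa)$ at the origin. In a
small fixed box they are therefore at least $1/2$, as used in Sec.~VB. For
small $\varrho$, the orbits constructed above eventually remain in such a box.
They thus lie on the stable manifold of $Q$ or on the unstable manifold of $P$,
respectively.

\begin{center}
\textbf{APPENDIX C}
\end{center}

We prove Eq.~(\ref{Dj}). The domain (\ref{dom}) is given by
$\Re(1/h)>C|1/h|^{19/20}$. Substitute
\begin{equation}
1/h=\omega+B(1+\omega)^{19/20},\qquad \Re\,\omega>0 .
\end{equation}
Then $\Re(1/h)\geq B\sin(\pi/40)|1+\omega|^{19/20}$ and
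$|1/h|\leq(1+B)|1+\omega|$. For large $B$, the whole half-plane is therefore
mapped into (\ref{dom}). After multiplication by a constant, $\kappa^jD_j$
becomes a holomorphic function $f(\omega)$ on the half-plane with $|f|\leq1$
and $f\not\equiv0$. Fix a real $\omega_0>0$ with $f(\omega_0)\neq0$.

For large $L$, map the half-plane onto the unit disk by
$\zeta=(\omega-L)/(\omega+L)$. The image of $\omega_0$ is at a distance
$\asymp1/L$ from the unit circle. By Hadamard's three-circles theorem,
\begin{equation}\label{three}
\max_{|\zeta|\leq1/20}\ln|f|\geq-CL .
\end{equation}

We now use Cartan's minimum-modulus theorem (Ref.~\cite{lev}, Lecture 11). If
$g$ is holomorphic in the unit disk, $|g|\leq1$, and $g(0)\neq0$, then for
$0<\delta<1/2$
\[
\ln|g|\geq C\ln(1/\delta)\,\ln|g(0)|
\]
in the disk of radius $1/(2e)$, outside disks whose radii add up to at most
$\delta$. Here $C$ is an absolute constant. We apply this after moving the
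point where the maximum (\ref{three}) is attained to the origin by an
automorphism of the disk. The automorphism has bounded distortion and sends
$|\zeta|\leq1/20$ into the disk of radius $1/10$.

It follows that $\ln|f|\geq-CL\ln(1/\delta)$ on the real interval $[L,1.1L]$,
outside a set of length $C\delta L$. For large real $\omega$ one has
$\kappa\asymp\omega^{-1/2}$ and $|d\kappa/d\omega|\asymp\omega^{-3/2}$. The
corresponding set of $\kappa$ values thus has length at most $C\delta
L^{-1/2}$. Summing over $L=1.1^m$, we find that the exceptional set in
$(0,\kappa_1)$ has length at most $C\delta\kappa_1$. Replacing $\delta$ by a
small constant multiple of itself gives Eq.~(\ref{Dj}).

\end{document}
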